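\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Spectral synthesis for periodic dilation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We determine the closed linear span in $L^2(0,1)$ of the system $\{\varphi(kx):k=1,2,\cdots\}$ for every odd $2$-periodic function $\varphi$ with a positive order of Sobolev smoothness. This covers all functions of bounded variation, hence all the characteristic functions in Kozlov's problem. A function $\psi\in L^2$ lies in the span exactly when its Bohr lift vanishes wherever that of $\varphi$ does, counting multiplicities. In that case the formal expansion of $\psi$ in the dilates of $\varphi$ is Abel summable to $\psi$ in norm. The smoothness assumption is sharp in the scale of weights $\exp((\log n)^\beta)$. For step functions the criterion reduces, outside one explicit class, to a finite identity. For two generators the zeros do not even decide completeness: we give counterexamples in every H\"older class of exponent less than $\frac12$.

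\tableofcontents

\section{Introduction}

Let $L^2=L^2(0,1)$ and $e_n(x)=\sqrt2\sin(n\pi x)$. The expansion $\varphi=\sum_{n\geq1}a_ne_n$ extends a function $\varphi\in L^2$ to an odd $2$-periodic function. Its periodic dilation system (p.d.s.) is $\{\varphi(kx):k\geq1\}$, and we write $[\varphi]$ for the closed linear span of this system in $L^2$. Beurling \cite{Be} and Wintner \cite{Wi} asked when $[\varphi]=L^2$, and Kozlov \cite{Ko} put the question for characteristic functions of intervals. Dan and Guo \cite{DG1} proved that exactly ten intervals with rational endpoints give a complete system. For such generators, then, incompleteness is the rule, and to know what a p.d.s. approximates one has to solve a wider problem.

\vskip2mm
\noindent\textbf{Closure Problem:} \emph{given $\varphi\in L^2$, which functions $\psi\in L^2$ belong to $[\varphi]$?}
\vskip2mm

There is an evident obstruction. Let $p_j$ be the $j$-th prime, and for $n=\prod p_j^{\alpha_j}$ put $\z^{\alpha(n)}=\prod z_j^{\alpha_j}$. The Dirichlet series and the Bohr lift of $\varphi$ are
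$$\cD\varphi(s)=\sum_{n=1}^\infty a_nn^{-s},\qquad \cF\varphi(\z)=\sum_{n=1}^\infty a_n\z^{\alpha(n)}.$$
The second series converges on $\D_2^\infty=\{\z\in\ell^2:|z_j|<1\text{ for all }j\}$. We identify the polydisk $\D^N$ with the set of points of $\D_2^\infty$ such that $z_j=0$ for $j>N$. Dilation by $k$ multiplies $\cF\varphi$ by $\z^{\alpha(k)}$, so every element of $[\varphi]$ inherits the zeros of $\cF\varphi$. If there is no other obstruction, we say that $[\varphi]$ admits \emph{spectral synthesis}.

Earlier work has concentrated on the case without zeros. Neuwirth, Ginsberg and Newman \cite{NGN} showed that a trigonometric polynomial with zero-free Bohr lift has a complete p.d.s. Further sufficient conditions for completeness are in \cite{HLS,Ni1,DG2}; see also \cite{AN} and the recent survey \cite{Ni2}. For translations, spectral synthesis is a classical subject. It holds in $C^\infty(\mathbb R)$ by Schwartz \cite{Sc} and for one convolution equation in $\mathbb R^n$ by Malgrange \cite{Ma}, while Gurevich \cite{Gu} showed that it fails for systems of equations. For dilations there are infinitely many variables, and we know of no earlier description of $[\varphi]$ that covers even the step functions.

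For real $\sigma$ let $W^\sigma$ be the Sobolev space of series $\sum a_ne_n$ with $\sum|a_n|^2n^{2\sigma}<\infty$. Every function of bounded variation and every H\"older continuous function on $[0,1]$ lies in $W^\varepsilon$ for some $\varepsilon>0$. Our main result solves the Closure Problem for all these generators.

\begin{thm}\label{main}
Let $\varphi=\sum a_ne_n\neq0$ belong to $W^\varepsilon$ for some $\varepsilon>0$. For $\psi=\sum b_ne_n\in L^2$ the following are equivalent:
\begin{itemize}
\item[(1)] $\psi\in[\varphi]$;
\item[(2)] for every $N$ and every $\lambda\in\D^N$, the order of vanishing of $\cF\psi|_{\D^N}$ at $\lambda$ is at least that of $\cF\varphi|_{\D^N}$;
\item[(3)] the equations $b_n=\sum_{k\mid n}c_ka_{n/k}$ $(n\geq1)$ have a solution $(c_k)$, the series
$$\psi_t(x)=\sum_{k=1}^\infty c_kk^{-t}\varphi(kx)$$
converges unconditionally in $L^2$ for each $t>0$, and $\psi_t\to\psi$ in $L^2$ as $t\to0$.
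\end{itemize}
In this case $\|\psi_t\|\leq e^{Ct}\|\psi\|$, where $C$ depends only on $\varphi$.
\end{thm}

Nothing is assumed about $\psi$ beyond $\psi\in L^2$. Hence $[\varphi]^\perp$ is spanned by the explicit sine series which represent the functionals $\psi\mapsto\partial^\nu\cF\psi(\lambda)$, where $\lambda\in\D^N$, $\nu\in\mathbb Z_+^N$ and $|\nu|$ is less than the order of $\cF\varphi|_{\D^N}$ at $\lambda$. The $c_k$ are unique, so (3) says that the p.d.s. is an Abel summation basis of its span. The choice $\psi=e_1$ gives the completeness of zero-free generators as a special case.

For functions of bounded variation the criterion needs only one complex variable. Write $\C_\sigma=\{s:\re s>\sigma\}$.

\begin{cor}\label{BV}
Let $\varphi,\psi$ be of bounded variation, with $a_1\neq0$. Then $\psi\in[\varphi]$ if and only if $\cD\psi/\cD\varphi$ is holomorphic in $\C_0$.
\end{cor}

If the norm is weakened by an arbitrarily small amount, the generator may be arbitrary.

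\begin{cor}\label{all}
Let $\varphi,\psi\in L^2$, $\varphi\neq0$. Condition (2) holds if and only if, for every $t>0$, $\psi$ lies in the closed span of the p.d.s. of $\varphi$ in $W^{-t}$.
\end{cor}

In Kozlov's setting condition (2) can be worked out. A step function has finitely many jumps, at arbitrary real points. If $\cD\varphi(s)=P(s)L(s+1,\chi)$ for a Dirichlet polynomial $P$ and a primitive Dirichlet character $\chi$, then (2) involves only the zeros of the polynomial corresponding to $P$. This is the class analyzed in \cite{DG1}. All other step functions are rigid in the following sense.

\begin{thm}\label{step}
Let $\varphi,\psi$ be step functions, and suppose that $\cD\varphi(s)$ is not of the form $P(s)L(s+1,\chi)$. Then $\psi\in[\varphi]$ if and only if there is an identity between finite sums
$$\sum_k u_k\psi(kx)=\sum_k v_k\varphi(kx)$$
in which the polynomial $\sum u_k\z^{\alpha(k)}$ has no zero in $\D_2^\infty$.
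\end{thm}

The last two theorems mark the limits of Theorem \ref{main}. Its weight $n^{2\varepsilon}=\exp(2\varepsilon\log n)$ cannot be replaced by $\exp((\log n)^\beta)$ for any $\beta<1$.

\begin{thm}\label{sharp}
Let $0<\beta<1$. There are $\varphi=\sum a_ne_n$ and $\psi=\sum b_ne_n$ with
$$\sum_{n=1}^\infty(|a_n|^2+|b_n|^2)\exp((\log n)^\beta)<\infty$$
such that $\cF\psi=e^h\cF\varphi$ for a function $h$ holomorphic on $\D_2^\infty$, but $\psi\notin[\varphi]$.
\end{thm}

Nor can one generator be replaced by two. The joint system of $\varphi_1,\cdots,\varphi_m$ is the union of their dilation systems.

\begin{thm}\label{joint}
\begin{itemize}
\item[(1)] Let $0<\nu<\frac12$. There are $\varphi_1,\varphi_2\in\mathrm{Lip}_\nu$ whose Bohr lifts have no common zero in $\D_2^\infty$ and whose joint system is incomplete in $L^2$, and even in $W^{-t}$ for some $t>0$.
\item[(2)] Let each of $\varphi_1,\cdots,\varphi_m$ be in $\mathrm{Lip}_{1/2}$ or of bounded variation. If their Bohr lifts have no common zero in any $\D^N$, then the joint system is complete in $W^{-t}$ for every $t>0$.
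\end{itemize}
\end{thm}

We do not know whether $t=0$ is allowed in part (2).

Section 2 collects known inequalities, and Section 3 proves Theorem \ref{main} and its corollaries. In a fixed number of variables a division estimate of classical type would suffice, but its constant grows with the dimension. We remove this dependence by a differential inequality. The zeros of $\cF\varphi$ use up at most one half of the energy $\sum|b_n|^2\log n$, and a logarithmic Sobolev inequality lets the other half absorb the unbounded remainder.

In Section 4 we prove Theorem \ref{step} by moving the variables attached to large primes. Sections 5 and 6 prove Theorems \ref{sharp} and \ref{joint} by restricting to analytic curves in $\D_2^\infty$. Two computations are left to the Appendix.

\section{Preliminaries}

The first part of this section concerns norms on the polydisk, and the second the zeros of a function of one variable.

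\subsection{Some inequalities on the polydisk}

The map $\cF$ is unitary from $L^2$ onto the Hardy space $H^2=H^2(\D_2^\infty)$, and takes $[\varphi]$ onto the closure of the polynomial multiples of $\cF\varphi$ \cite{HLS}. The reproducing kernel of $H^2$ is $k_\lambda(\z)=\prod(1-\overline{\lambda_j}z_j)^{-1}$. We write $m$ for Haar measure on $\T^N$ or $\T^\infty$, $\|\cdot\|_q$ for the norm of $L^q(m)$, and $\|\cdot\|=\|\cdot\|_2$. For $F=\sum a_n\z^{\alpha(n)}$ put
$$F_s(\z)=F(p_1^{-s}z_1,p_2^{-s}z_2,\cdots)=\sum a_nn^{-s}\z^{\alpha(n)},\qquad \Lambda F=\sum a_n(\log n)\z^{\alpha(n)}.$$
Then $\Lambda$ is a derivation and $\frac{d}{ds}F_s=-\Lambda F_s$. Let $d_k(n)$ be the number of ordered factorizations of $n$ into $k$ factors. Recall that $d_k(n)=O(n^\eta)$ for every $\eta>0$.

\begin{lem}\label{ineq}
Let $F=\sum a_n\z^{\alpha(n)}\in H^2$. Then
\begin{itemize}
\item[(1)] $\|F\|_{2k}^2\leq\sum|a_n|^2d_k(n)$ for $k=1,2,\cdots$;
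\item[(2)] $\sum|a_n|^2/d_2(n)\leq\|F\|_1^2$;
\item[(3)] $\|F_t\|_q\leq\|F\|$ for $t\geq0$ and $q=2\cdot4^t$.
\end{itemize}
\end{lem}

Part (1) follows from the Cauchy--Schwarz inequality applied to the coefficients of $F^k$, since $d_k(mn)\leq d_k(m)d_k(n)$. Part (2) is Helson's inequality \cite{He}. Part (3) is Weissler's hypercontractive inequality \cite{We}, in the form extended to the polydisk by Bayart \cite{Ba}; it applies because $p_j^{-t}\leq\sqrt{2/q}$. We use (3) in an infinitesimal form, in the manner of Gross \cite{Gr}.

\begin{lem}\label{logsob}
If $G$ is holomorphic near $\overline{\D^N}$ and $V$ is real and continuous on $\T^N$, then
$$\int V|G|^2\,dm\leq\frac{1}{\log2}\langle\Lambda G,G\rangle+\|G\|^2\log\int e^V\,dm.$$
\end{lem}
\begin{proof}
By H\"older's inequality and Lemma \ref{ineq} (3),
$$\int e^{(1-4^{-t})V}|G_t|^2\,dm\leq\Big(\int e^V\,dm\Big)^{1-4^{-t}}\|G\|^2,\qquad t\geq0.$$
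Equality holds at $t=0$. Compare the derivatives there and divide by $\log4$.
\end{proof}

\subsection{A lemma on zeros}

The next lemma is a variant of Landau's \cite[\S3.9]{Ti}. Fix $\sigma_0\geq1$ and $0<\delta\leq1$, and let
$$\Delta_j=\{s:|s-\sigma_0|\leq\sigma_0+j\delta\},\qquad j=0,1,2,3.$$

\begin{lem}\label{landau}
Let $f$ be holomorphic near $\Delta_2$, with $|f(\sigma_0)|\geq1$ and $|f|\leq M$ on $\Delta_2$, where $M\geq e$. Let $Z$ consist of the zeros of $f$ in $\Delta_1\cap\C_0$, repeated according to multiplicity, and put
$$B(s)=\prod_{\rho\in Z}\frac{s-\rho}{s+\bar\rho},\qquad u=\frac fB,\qquad S=\sum_{\rho\in Z}\re\frac1\rho.$$
There is $C_0=C_0(\sigma_0,\delta)$ such that for $0<t\leq1$:
\begin{itemize}
\item[(1)] $|f(0)|\leq M^{C_0t}|u(t)|$;
\item[(2)] $|u(t)|\geq M^{-C_0\log(e/t)}$;
\item[(3)] $-\re\dfrac{f'(0)}{f(0)}\leq S+C_0\log M$, provided $f(0)\neq0$.
\end{itemize}
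\end{lem}
\begin{proof}
Let $\rho_1,\cdots,\rho_l$ be all the zeros of $f$ in $\Delta_1$. Jensen's formula gives $l\leq C\log M$. The function $g=f/\prod(s-\rho_i)$ has no zero in $\Delta_1$. It satisfies $|g(\sigma_0)|\geq(\sigma_0+1)^{-l}$, and $|g|\leq M\delta^{-l}$ on $\Delta_2$ by the maximum principle. The Borel--Carath\'eodory inequality for $\log(g/g(\sigma_0))$ now gives
$$|g|\geq M^{-C},\qquad|g'/g|\leq C\log M\qquad\text{on }\Delta_0\supset[0,1].$$
Next,
$$|u(t)|=|g(t)|\prod_{i=1}^l\big((t+|\re\rho_i|)^2+(\im\rho_i)^2\big)^{1/2}.$$
The $i$-th factor is at least $|\rho_i|$, which gives (1), and at least $t$, which gives (2). Finally, $-f'(0)/f(0)=\sum1/\rho_i-g'(0)/g(0)$, and $\re(1/\rho_i)\leq0$ for the zeros outside $Z$. This gives (3).
\end{proof}

\section{The closed span of a dilation system}

Throughout Subsections 3.1 and 3.2, $\varphi$ is as in Theorem \ref{main}. Let $n_0$ be the least index with $a_{n_0}\neq0$. Choose $\sigma_0\geq1$ large and multiply $\varphi$ by a constant, so that
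\begin{equation}\label{norm}
|a_{n_0}|n_0^{-\sigma_0}=2,\qquad\sum_{n>n_0}|a_n|n^{-\sigma_0}\leq1.
\end{equation}
Put $\delta=\min\{\varepsilon/4,1\}$. We consider only $N$ with $p_N\geq n_0$.

\subsection{An estimate independent of the dimension}

Let $F=\cF\varphi|_{\D^N}$. This function extends holomorphically to the polydisk $|z_j|<p_j^\varepsilon$. Theorem \ref{main} rests on the following estimate.

\begin{prop}\label{key}
There are constants $C$ and $C_t$, independent of $N$, with the following property. If $Q$ is holomorphic in $\D^N$ and $FQ\in H^2$, then
\begin{align}
\|Q_t\|_1&\leq C_t\|FQ\|,\qquad0<t\leq1,\label{key1}\\
\|FQ_t\|&\leq e^{Ct}\|FQ\|,\qquad t>0.\label{key2}
\end{align}
\end{prop}

For $\z\in\T^N$ put
$$f_\z(s)=F_s(\z),\qquad M(\z)=e+\max_{\Delta_2}|f_\z|.$$
By (\ref{norm}), $|f_\z(\sigma_0)|\geq1$. Thus Lemma \ref{landau} applies to $f_\z$ and produces $Z_\z,B_\z,u_\z$ and $S(\z)$, which depend measurably on $\z$. The function $M$ is continuous. Its maximum may grow with $N$, but its moments do not:
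\begin{equation}\label{moments}
\sup_N\int_{\T^N}M^q\,dm<\infty\qquad\text{for every }q<\infty.
\end{equation}
Indeed, subharmonicity gives $\max_{\Delta_2}|f_\z|^{2k}\leq\delta^{-2}\int_{\Delta_3}|f_\z|^{2k}dA$. For $s\in\Delta_3$ we have $\|F_s\|_{2k}^2\leq\sum|a_n|^2n^{6\delta}d_k(n)$, and this sum is finite because $6\delta<2\varepsilon$.

The proof of Proposition \ref{key} uses two lemmas.

\begin{lem}\label{divide}
If $Q$ is holomorphic in $\D^N$ and $G=FQ\in H^2$, then
$$\int|u_\z(t)Q_t(\z)|^2\,dm(\z)\leq\|G\|^2,\qquad0<t\leq1.$$
\end{lem}
\begin{proof}
Fix $\z\in\T^N$. The function $g(s)=G_s(\z)=f_\z(s)Q_s(\z)$ is holomorphic in $\C_0$, vanishes on $Z_\z$, and is bounded in $\C_\eta$ for every $\eta>0$. Let $B^\eta(s)$ be the product of $(s-\rho)/(s+\bar\rho-2\eta)$ over the points $\rho$ of $Z_\z$ in $\C_\eta$. It is a finite Blaschke product for $\C_\eta$, and $g/B^\eta$ is bounded and holomorphic there. Hence
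$$\Big|\frac{g}{B^\eta}(t+\eta)\Big|^2\leq\frac1\pi\int_{\mathbb R}\frac{t}{t^2+\tau^2}\,|G_{\eta+i\tau}(\z)|^2\,d\tau.$$
The right side has integral $\|G_\eta\|^2\leq\|G\|^2$ over $\T^N$. The left side tends to $|u_\z(t)Q_t(\z)|^2$ as $\eta\to0$. Apply Fatou's lemma.
\end{proof}

\begin{lem}\label{garding}
There is a constant $C$, independent of $N$, such that every $Q$ holomorphic near $\overline{\D^N}$ satisfies
$$\re\langle F\Lambda Q,FQ\rangle\geq-C\|FQ\|^2.$$
\end{lem}
\begin{proof}
Put $G=FQ$. By Lemma \ref{divide}, as $t\to0$,
$$\int\big(|u_\z(t)Q_t(\z)|^2-|G_t(\z)|^2\big)\,dm\leq\|G\|^2-\|G_t\|^2=2t\langle\Lambda G,G\rangle+o(t).$$
The integrand is nonnegative, since $G_t(\z)=B_\z(t)u_\z(t)Q_t(\z)$ and $|B_\z(t)|\leq1$. For fixed $\z$,
$$|B_\z(t)|^{-2}=\prod_{\rho\in Z_\z}\Big(1+\frac{4t\re\rho}{|t-\rho|^2}\Big)=1+4tS(\z)+o(t).$$
Dividing by $4t$ and using Fatou's lemma, we obtain
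\begin{equation}\label{half}
\int S|G|^2\,dm\leq\frac12\langle\Lambda G,G\rangle.
\end{equation}
(This is an averaged form of the Blaschke term in Carleson's formula for the Dirichlet integral \cite{Ca}.)

Now $\Lambda F(\z)=-f_\z'(0)$, and $F\neq0$ almost everywhere on $\T^N$. By Lemma \ref{landau} (3) and (\ref{half}),
\begin{align*}
\re\langle F\Lambda Q,G\rangle&=\langle\Lambda G,G\rangle-\int\re\frac{\Lambda F}{F}\,|G|^2\,dm\\
&\geq\frac12\langle\Lambda G,G\rangle-C_0\int(\log M)|G|^2\,dm.
\end{align*}
Lemma \ref{logsob} with $V=3C_0\log M$ gives
$$C_0\int(\log M)|G|^2\,dm\leq\frac{1}{3\log2}\langle\Lambda G,G\rangle+\frac13\|G\|^2\log\int M^{3C_0}\,dm.$$
Since $3\log2>2$, the lemma follows from (\ref{moments}).
\end{proof}

\noindent\textbf{Proof of Proposition \ref{key}.}
Lemma \ref{landau} (2), Lemma \ref{divide} and the Cauchy--Schwarz inequality give
$$\|Q_t\|_1\leq\|M^{C_0\log(e/t)}\|\,\|FQ\|.$$
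By (\ref{moments}) this is (\ref{key1}). In the same way Lemma \ref{landau} (1) gives $\|FQ_t\|\leq(\max M)^{C_0t}\|FQ\|$. Although $\max M$ depends on $N$, it follows that
\begin{equation}\label{start}
\limsup_{t\to0}\|FQ_t\|\leq\|FQ\|.
\end{equation}
For $t>0$ the function $Q_t$ is holomorphic near $\overline{\D^N}$, so Lemma \ref{garding} yields
$$\frac{d}{dt}\|FQ_t\|^2=-2\re\langle F\Lambda Q_t,FQ_t\rangle\leq2C\|FQ_t\|^2.$$
Thus $e^{-Ct}\|FQ_t\|$ is nonincreasing on $(0,\infty)$, and (\ref{start}) gives (\ref{key2}).
$\hfill\square$

\subsection{Proof of Theorem \ref{main}}

The implication (3)$\Rightarrow$(1) is trivial. For (1)$\Rightarrow$(2), note that convergence in $H^2$ implies locally uniform convergence on each $\D^N$, hence convergence of all derivatives.

Assume (2). On $\D^N$ the quotient $\cF\psi/\cF\varphi$ is holomorphic near every regular point of the zero set of $\cF\varphi$. The other points of that set form an analytic set of codimension at least two. So the quotient is holomorphic on all of $\D^N$. These quotients are compatible as $N$ varies, and define a power series $Q=\sum c_k\z^{\alpha(k)}$ with $b_n=\sum_{k\mid n}c_ka_{n/k}$.

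Apply (\ref{key1}) and Lemma \ref{ineq} (2) on $\D^N$, and let $N\to\infty$. We get
$$\sum_{k=1}^\infty|c_k|^2k^{-2t}/d_2(k)\leq C_t^2\|\psi\|^2,\qquad0<t\leq1.$$
As $t$ may be arbitrarily small, $\sum|c_k|^2k^{-2t}d_2(k)<\infty$ for every $t>0$. For a finite set $E\subset\mathbb N$, H\"older's inequality and Lemma \ref{ineq} (1) give
$$\Big\|\sum_{k\in E}c_kk^{-t}\varphi(kx)\Big\|^2\leq\sum_{n=1}^\infty|a_n|^2d_2(n)\cdot\sum_{k\in E}|c_k|^2k^{-2t}d_2(k).$$
Hence the series for $\psi_t$ converges unconditionally, and $\cF\psi_t=\cF\varphi\cdot Q_t$. Letting $N\to\infty$ in (\ref{key2}) gives $\|\psi_t\|\leq e^{Ct}\|\psi\|$.

Each coefficient $\sum_{k\mid n}c_kk^{-t}a_{n/k}$ of $\psi_t$ tends to $b_n$ as $t\to0$. Therefore $\psi_t\to\psi$ weakly. Since $\limsup\|\psi_t\|\leq\|\psi\|$, the convergence is in norm. This proves (3).
$\hfill\square$

\subsection{The two corollaries}

\noindent\textbf{Proof of Corollary \ref{BV}.}
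Here $a_n,b_n=O(1/n)$, so both Dirichlet series converge absolutely in $\C_0$. Put $q=\cD\psi/\cD\varphi$.

Let $\psi\in[\varphi]$, and let $Q$ be as above. The functions $Q(p_1^{-s},\cdots,p_N^{-s},0,\cdots)$ are holomorphic in $\C_0$. They converge to $q$ uniformly on every circle in $\C_0$ that avoids the zeros of $\cD\varphi$. By the maximum principle $q$ is holomorphic in $\C_0$.

Conversely, let $q$ be holomorphic in $\C_0$. Since $a_1\neq0$, we may assume that $|\cD\varphi(s)|\geq1$ for $\re s\geq\sigma_0$, and $q(s)=\sum c_ks_k$ with $s_k=k^{-s}$ for large $\re s$. Fix $0<\delta\leq1$. For $\re w\geq3\delta$ apply Lemma \ref{landau} to $f(s)=\cD\varphi(s+w)$; the bound $M$ can be taken independent of $w$. Division by a finite Blaschke product preserves the supremum norm, so
$$|u(\delta)q(\delta+w)|\leq\sup_{\C_\delta}|\cD\psi|.$$
By Lemma \ref{landau} (2), $q$ is bounded in $\C_{4\delta}$. A Dirichlet series with a bounded holomorphic extension to $\C_0$ has square summable coefficients \cite{HLS}. Hence $c_k=O(k^{4\delta})$ for every $\delta>0$. Thus $\sum c_k\z^{\alpha(k)}$ converges on every $\D^N$, and condition (2) of Theorem \ref{main} holds.
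$\hfill\square$
\vskip2mm

\noindent\textbf{Proof of Corollary \ref{all}.}
The map $J_t:e_n\mapsto n^{-t}e_n$ is unitary from $W^{-t}$ onto $L^2$, and it takes $\varphi(kx)$ to $k^{-t}(J_t\varphi)(kx)$. Moreover $J_t\varphi\in W^t$ and $\cF J_t\varphi=(\cF\varphi)_t$. By Theorem \ref{main}, $\psi$ is in the closed span in $W^{-t}$ if and only if (2) holds at the points $\lambda$ with $|\lambda_j|<p_j^{-t}$ for all $j$. As $t\to0$ these points exhaust every $\D^N$.
$\hfill\square$

\section{Step functions}

This section proves Theorem \ref{step}. The use of large primes to produce zeros is familiar from \cite{SW} for periodic coefficients and from \cite{Ri} for irrational additive twists.

Write $e(\theta)=e^{2\pi i\theta}$. For step functions, $a_n=f(n)/n$ and $b_n=g(n)/n$, where
$$f(n)=\sum_\theta f_\theta e(n\theta),\qquad g(n)=\sum_\theta g_\theta e(n\theta)$$
are finite sums over $\theta\in\mathbb R/\mathbb Z$. We call such functions \emph{trigonometric sums}. The terms with rational $\theta$ form the \emph{periodic part}. For a bounded arithmetical function $h$ put
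$$\widetilde h(\z)=\sum_n\frac{h(n)}{n}\z^{\alpha(n)}.$$
Thus $\cF\varphi=\widetilde f$ and $\cF\psi=\widetilde g$.

Let $\cP_i$ be the set of primes in $(y_i,y_{i+1}]$ and $S_i=\sum_{p\in\cP_i}1/p$. We let $y_i$ increase so fast that $S_i\geq1$ and $\sum_{p\leq y_i}1/p=o(S_i)$. Vinogradov \cite{Vi} proved that $\sum_{p\leq y}e(p\theta)=o(\pi(y))$ for irrational $\theta$. Together with Dirichlet's theorem this gives, for a trigonometric sum $h$ whose periodic part $h_0$ has period $q$,
\begin{equation}\label{mean}
\lim_{i\to\infty}\frac1{S_i}\sum_{p\in\cP_i}\frac{h(p)}{p}=\frac1{\phi(q)}\sum_{\substack{a\bmod q\\(a,q)=1}}h_0(a).
\end{equation}
Given a trigonometric sum $\omega$, put
$$T_ih(n)=\frac1{S_i}\sum_{p\in\cP_i}\frac{\omega(p)h(np)}{p},\qquad Th(n)=\lim_{i\to\infty}T_ih(n).$$
The limit exists for trigonometric sums $h$, and it is zero if $h$ has finite support. We choose $\omega$ as follows.

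\vskip2mm
\noindent\textbf{Case 1.} $f$ is not periodic.

Take $n$ at which $f$ differs from its periodic part, and group the irrational $\theta$ by the class of $n\theta$ modulo $\mathbb Q$. For some irrational $\xi$, the sum of $f_\theta e(n\theta)$ over the class of $\xi$ is nonzero. For each frequency $\theta$ of $f$ or $g$ there is at most one $k\geq1$ for which $k\theta-\xi$ is rational. Let $q$ be a common denominator of these rationals. Put $\omega(k)=\phi(q)e(-k\xi)$ if $k\equiv1\pmod q$, and $\omega(k)=0$ otherwise. By (\ref{mean}),
$$Tf(k)=\sum_{\theta:\,k\theta-\xi\in\mathbb Q}f_\theta e(k\theta-\xi),$$
and likewise for $g$. So $Tf\neq0$, both $Tf$ and $Tg$ have finite support, and $T^2f=T^2g=0$. Put $v(u)=u$.

\vskip2mm
\noindent\textbf{Case 2.} $f$ is periodic.

Let $q$ be a common period of $f$ and of the periodic part $g_0$ of $g$. Take $\omega=\bar\chi$, where $\chi$ is a character mod $q$. Then
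$$Tf(k)=\frac1{\phi(q)}\sum_{a\bmod q}\bar\chi(a)f(ak),$$
and $Tg$ is given by the same formula with $g_0$ in place of $f$. Thus $T^2f=Tf$ and $T^2g=Tg$.

Each of $h=Tf,Tg$ has period $q$ and satisfies $h(ak)=\chi(a)h(k)$ for $(a,q)=1$. Grouping the terms by $\gcd(k,q)$, we see that $\sum h(k)k^{-s}$ is a Dirichlet polynomial times $L(s,\chi^*)$, where $\chi^*$ is the primitive character inducing $\chi$. The functions $Tf$ for the different $\chi$ add up to $f$. By the hypothesis of the theorem we can therefore choose $\chi$ with $Tf\neq0$ and $Tf\neq f$. Put $v(u)=e^u-1$.
\vskip2mm

In both cases there are polynomials $P\neq0$ and $R$, and a function $\mathcal L$ without zeros in any $\D^N$, such that
\begin{equation}\label{PR}
\widetilde{Tf}=P\mathcal L,\qquad\widetilde{Tg}=R\mathcal L.
\end{equation}
Namely, $\mathcal L=1$ in Case 1, and $\mathcal L$ is the Euler product $\widetilde{\chi^*}$ in Case 2.

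\begin{lem}\label{move}
Let $\z\in\D^N$, $r\geq1$ and $\eta>0$. There is a finitely supported $\w$ such that, for $|u|\leq r$, the point $\z+u\w$ lies in $\D_2^\infty$ and
$$|\widetilde h(\z+u\w)-\widetilde h(\z)-v(u)\widetilde{Th}(\z)|<\eta,\qquad h=f,g.$$
\end{lem}
\begin{proof}
Put $A=r\sup|\omega|$ and take an integer $L>2A$. Choose $i_1<\cdots<i_L$ with $y_{i_1}>p_N$. Let $w_j=\omega(p_j)/(LS_{i_l})$ if $p_j\in\cP_{i_l}$, and $w_j=0$ for the other $j$. Then
$$\widetilde h(\z+u\w)=\sum_n\frac{\z^{\alpha(n)}}{n}\sum_k\frac{(u\w)^{\alpha(k)}}{k}h(nk).$$
The sum of $|uw_j|/p_j$ over one block $\cP_{i_l}$ is at most $A/L$. Hence those $k$ that have two prime factors, equal or not, in the same block contribute at most $2L(A/L)^2e^{2A}\sup|h|$ to the inner sum. The other $k$ contribute exactly
$$\Big(I+\frac uLT_{i_1}\Big)\cdots\Big(I+\frac uLT_{i_L}\Big)h(n).$$
Let $i_L,i_{L-1},\cdots,i_1$ tend to infinity in this order. Each $T_i$ is given by a finite sum, so the iterated limit is $(I+uT/L)^Lh(n)$. This in turn tends to $h(n)+v(u)Th(n)$ as $L\to\infty$. All the limits are uniform for $|u|\leq r$, and all the expressions are bounded by $e^A\sup|h|$. Dominated convergence in the sum over $n$ completes the proof.
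\end{proof}

\noindent\textbf{Proof of Theorem \ref{step}.}
An identity of the stated kind implies condition (2) of Theorem \ref{main}, so it is sufficient.

Conversely, let $\psi\in[\varphi]$, and take $N$ large. For $\z$ in a dense open subset of $\D^N$ we have $\widetilde{Tf}(\z)\neq0$ and $\widetilde{Tf}(\z)\neq\widetilde f(\z)$. The entire function $u\mapsto\widetilde f(\z)+v(u)\widetilde{Tf}(\z)$ is then nonconstant and has a zero $u_0$.

Apply Lemma \ref{move} with $r>|u_0|$ and $\eta\to0$. By Hurwitz's theorem, $\widetilde f(\z+u\w)$ has zeros $u$ tending to $u_0$. They are also zeros of $\widetilde g(\z+u\w)$, so $\widetilde g(\z)+v(u_0)\widetilde{Tg}(\z)=0$. Eliminating $v(u_0)$ and using (\ref{PR}), we obtain
$$P\,\cF\psi=R\,\cF\varphi.$$

Cancel the common factors of $P$ and $R$. By Theorem \ref{main}, $R/P$ is holomorphic in every $\D^N$. The common zeros of two coprime polynomials have codimension at least two, so $P$ has no zero in any $\D^N$. The displayed equation is the required identity.
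$\hfill\square$

\begin{rem}
If $\varphi$ has a jump at an irrational point and $\psi$ has none, then $R=0$ in Case 1. So $[\varphi]$ contains no nonzero step function whose jumps are all rational. In particular the p.d.s. of $\varphi$ is incomplete.
\end{rem}

\section{The smoothness assumption}

In this section we prove Theorem \ref{sharp}. Detecting noncyclicity on an analytic curve goes back to Rudin \cite{Ru}. The mechanism below is modeled on the counterexample of Belov and Borichev to the Newman--Shapiro problem in the Fock space \cite{BB}.

\subsection{A curve in $\D_2^\infty$}

For $|\arg\zeta|\leq3\pi/4$ and $v>0$ we have $|\zeta+v|\geq(|\zeta|+v)/3$. On this sector define
$$\gamma(\zeta)=(\gamma_1(\zeta),\gamma_2(\zeta),\cdots),\qquad\gamma_j(\zeta)=\frac{\zeta}{12(\zeta+j)}.$$
Then
\begin{equation}\label{curve}
|\gamma_j(\zeta)|\leq\frac14\min\Big\{1,\frac{|\zeta|}{j}\Big\},\qquad\sum_j|\gamma_j(\zeta)|^2\leq|\zeta|,\qquad|\gamma_j'(\zeta)|\leq\frac1j.
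\end{equation}
For $0<b<\frac12$ put
$$X(\z)=\sum_j j^{b-1}z_j.$$
This is a bounded linear form on $\ell^2$, and
\begin{equation}\label{asymp}
X(\gamma(\zeta))=\kappa\zeta^b+O(1),\qquad\kappa=\frac{\pi}{12\sin\pi b}.
\end{equation}
Indeed, the function $v\mapsto v^{b-1}\zeta/(12(\zeta+v))$ has integral $\kappa\zeta^b$ over $(0,\infty)$. It is $O(v^{b-1})$ and its derivative is $O(v^{b-2})$, uniformly in $\zeta$.

\subsection{Proof of Theorem \ref{sharp}}

Choose $\frac13<b<\frac12$ with $2b>\beta$, and let $\Sigma=\{|\arg\zeta|\leq\pi/(4b)\}$. The map $\zeta\mapsto\zeta^{2b}$ takes $\Sigma$ onto $\overline{\C_0}$. By (\ref{asymp}),
\begin{equation}\label{edge}
\re\big(X(\gamma(\zeta))^2\big)=O((1+|\zeta|)^b),\qquad\zeta\in\partial\Sigma.
\end{equation}
Write $\widehat k_\lambda=k_\lambda/\|k_\lambda\|$, and
$$\Big\|\sum a_n\z^{\alpha(n)}\Big\|_*^2=\sum|a_n|^2\exp((\log n)^\beta).$$
We need the following estimate, which is proved in the Appendix.

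\begin{lem}\label{kernel}
There are $\eta>0$, $A>0$ and $\mu\in(b,2b)$ such that
$$\|\widehat k_{\gamma(\zeta)}\|_*+\|\widehat k_{\gamma(\zeta)}e^{-\eta X^2}\|_*\leq\exp(A(1+|\zeta|)^\mu),\qquad\zeta\in\partial\Sigma.$$
\end{lem}

For $l\in\mathbb Z$ let $\zeta_l$ be the point of $\partial\Sigma$ of modulus $|l|$ whose argument has the sign of $l$. Let $\xi_l$ be independent and uniformly distributed on $\T$. Put
$$G=\sum_{l\in\mathbb Z}\xi_l\,e^{-2A(1+|l|)^\mu}\,\widehat k_{\gamma(\zeta_l)},\qquad F=e^{-\eta X^2}G.$$
By Lemma \ref{kernel}, $\|F\|_*$ and $\|G\|_*$ are bounded by a constant. Consider
$$\Theta(\zeta)=\log\frac{\|k_{\gamma(\zeta)}\|}{|F(\gamma(\zeta))|},\qquad\zeta\in\partial\Sigma.$$
This function is bounded below by a constant.

Given $\zeta\in\partial\Sigma$, choose $\zeta_l$ on the same ray with $|\zeta-\zeta_l|\leq1$. Put $\z=\gamma(\zeta)$ and $\lambda=\gamma(\zeta_l)$. By (\ref{curve}), $|z_j-\lambda_j|\leq\min\{1/2,1/j\}$, so
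$$\frac{|\widehat k_\lambda(\z)|^2}{\|k_\z\|^2}=\prod_j\Big(1-\Big|\frac{z_j-\lambda_j}{1-\overline{\lambda_j}z_j}\Big|^2\Big)$$
is bounded below by a positive absolute constant. For fixed $u,v\in\C$, the mean of $\log|\xi_lu+v|$ over $\xi_l$ is at least $\log|u|$. Together with (\ref{edge}), these facts give
$$\E\,\Theta(\zeta)\leq C(1+|\zeta|)^\mu.$$
Since $\mu<2b$, we can fix the $\xi_l$ so that $\Theta$ is integrable for the harmonic measure of $\Sigma$. In particular $F\circ\gamma\not\equiv0$. Let $U$ be the Poisson integral of $\Theta$ in $\Sigma$. Dominated convergence in the half-plane shows that $U(\zeta)=o(\zeta^{2b})$ as $\zeta\to+\infty$.

Define $\varphi$ and $\psi$ by $\cF\varphi=F$ and $\cF\psi=G$, so that $h=\eta X^2$. Suppose that $\psi\in[\varphi]$, say $P_nF\to G$ in $H^2$ with polynomials $P_n$. Then $\log|P_n\circ\gamma|\leq C+\Theta$ on $\partial\Sigma$, with $C$ independent of $n$. Each $P_n\circ\gamma$ is bounded and holomorphic, so $\log|P_n\circ\gamma|\leq C+U$ inside $\Sigma$.

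Away from the zeros of $F\circ\gamma$, the functions $P_n\circ\gamma$ tend to $\exp(\eta X(\gamma)^2)$. Therefore
$$\eta\re\big(X(\gamma(\zeta))^2\big)\leq C+U(\zeta)$$
inside $\Sigma$. As $\zeta\to+\infty$ the left side is asymptotic to $\eta\kappa^2\zeta^{2b}$, a contradiction.
$\hfill\square$

\section{Several generators}

We prove the two parts of Theorem \ref{joint} in turn. The first is an analogue for dilations of Gurevich's phenomenon \cite{Gu}.

\subsection{Two generators without common zeros}

Choose an even integer $d\geq6$ and numbers $\sigma>\nu$, $t>0$ with $\sigma+t<\frac12-\frac2d$. Put
$$\tau=\tan\frac{\pi}{2d},\qquad f(w)=100\,e^{-\tau w}\cos w,\qquad\ell(w)=|\im w|-\tau\re w.$$
Then $|f|\leq100e^\ell$, the function $\ell$ is subadditive, and $\ell(w)\leq0$ for $|\arg w|\leq\pi/(2d)$. The next lemma is proved in the Appendix.

\begin{lem}\label{extend}
There is a holomorphic function $\Phi$ on $\C\times\{|y|<3\}$ such that $|\Phi(v,y)|\leq Ce^{C|v|}$, and $\Phi(v,f(v))=\exp(-v^d)$ whenever $|f(v)|<3$.
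\end{lem}

Take $b=2/d$ in Subsection 5.1, and now let $\Sigma=\{|\arg\zeta|\leq\pi/4\}$. For a constant $A>0$ put
$$Y(\z)=A+X(z_2,z_3,\cdots),\qquad w(\zeta)=A+X(\gamma(\zeta)).$$
By (\ref{asymp}), $\ell(w(\zeta))\leq C-\tau A$ on $\Sigma$. Fix $A$ so large that $|f(w(\zeta))|\leq\frac12$ on $\Sigma$. Again by (\ref{asymp}),
\begin{equation}\label{power}
w(\zeta)^d=\kappa^d\zeta^2+O(1+|\zeta|^\mu),\qquad\mu=2-\frac2d.
\end{equation}
Define
$$F^1(\z)=z_1-f(Y(\z)),\qquad F^2(\z)=\Phi(Y(\z),z_1).$$
Where $F^1=0$ we have $F^2=\exp(-Y^d)$. So the two functions have no common zero.

The numbers $j^{b-1}p_{j+1}^{\sigma+t}$ are square summable. By Hoeffding's inequality, the integrals of $\exp(C|Y_{-\sigma-t}|)$ over $\T^N$ are therefore bounded in $N$, for each $C$. Since $f$ and $\Phi$ grow at most exponentially and $2^{\sigma+t}<3$, we get $F^i_{-\sigma-t}\in H^2$. Define $\varphi_i\in W^\sigma$ by $\cF\varphi_i=F^i_{-t}$. These lifts are given by the same formulas with $2^tz_1$ and $Y_{-t}$ in place of $z_1$ and $Y$. So they have no common zero in $\D_2^\infty$.

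Suppose that the joint system of $\varphi_1,\varphi_2$ is complete in $W^{-t}$. Applying the map $J_t$ of Subsection 3.3, we find polynomials with $R_nF^1+P_nF^2\to1$ in $H^2$. Restrict to the curve
$$\Gamma(\zeta)=(f(w(\zeta)),\gamma_1(\zeta),\gamma_2(\zeta),\cdots),\qquad\zeta\in\Sigma.$$
On it $F^1=0$ and $F^2=\exp(-w^d)$. Its coordinates have modulus at most $\frac12$, so $\|k_{\Gamma(\zeta)}\|\leq e^{1+|\zeta|}$ by (\ref{curve}). The bounded holomorphic functions $h_n=P_n\circ\Gamma$ thus converge pointwise to $\exp(w^d)$ and satisfy
$$|h_n(\zeta)|\leq Ce^{|\zeta|}|\exp(w(\zeta)^d)|.$$

On $\partial\Sigma$ we have $\re\zeta^2=0$, so $\log|h_n|\leq C(1+|\zeta|^\mu)$ there by (\ref{power}). Also $\re\zeta^\mu\geq\cos(\mu\pi/4)|\zeta|^\mu$ on $\Sigma$, and this cosine is positive. The maximum principle for $h_n\exp(-C'\zeta^\mu)$ gives $\log|h_n|\leq C''(1+|\zeta|^\mu)$ throughout $\Sigma$, uniformly in $n$. The limit $\exp(w^d)$ obeys the same bound, which contradicts (\ref{power}) as $\zeta\to+\infty$. Hence the system is incomplete in $W^{-t}$, and so also in $L^2$.

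It remains to arrange H\"older continuity. For $\omega\in\T^\infty$ and $\varphi=\sum a_ne_n\in W^\sigma$, put $\varphi^\omega=\sum a_n\omega^{\alpha(n)}e_n$. Replacing both $\varphi_i$ by $\varphi_i^\omega$ only rotates the variables, so it preserves the properties proved above. For $\nu<\nu'<\sigma$, Lemma \ref{ineq} (1) gives
$$\int|\varphi^\omega(x)-\varphi^\omega(x')|^{2k}\,dm(\omega)\leq C_k|x-x'|^{2k\nu'},\qquad k=1,2,\cdots.$$
By Kolmogorov's continuity theorem, $\varphi_1^\omega,\varphi_2^\omega\in\mathrm{Lip}_\nu$ for almost every $\omega$. This proves Theorem \ref{joint} (1).
$\hfill\square$

\subsection{The exponent $\frac12$}

Under the hypotheses of part (2), the coefficients of each generator satisfy $\sum_{n\geq K}|a_n|^2=O(1/K)$. Hence $\sum|a_n|n^{-t}<\infty$ for every $t>0$. So the lifts $F^i=\cF\varphi_i$ are continuous, in the product topology, on each compact set
$$K_t=\{\z:|z_j|\leq p_j^{-t}\text{ for all }j\}.$$

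It suffices to show that they have no common zero in $K_t$. Indeed, the algebra of absolutely convergent series $\sum c_n\z^{\alpha(n)}$ has maximal ideal space $\overline\D^\infty$ \cite{HW}. We then get $\sum F^i_tG^i=1$ with $G^i$ in this algebra, which gives completeness in $W^{-t}$.

Suppose that $\lambda\in K_t$ is a common zero. Consider the finite-dimensional spaces $E$ of finitely supported sequences such that $\lambda$ is an isolated common zero in $\lambda+E$. They have dimension at most $m$, the number of equations; choose one of largest dimension. Take a closed ball $B\subset E$ centered at $0$ such that $\lambda+B\subset K_{t/2}$ and $\lambda$ is the only common zero in $\lambda+B$. By uniform continuity we can choose $N$, with $E\subset\C^N$, so that no common zero in $K_{t/2}$ shares its first $N$ coordinates with a point of $\lambda+\partial B$.

For $N'>N$ let $\Omega=\prod_{N<j\leq N'}\{|z_j|<p_j^{-t/2}\}$. Let $Z$ be the set of $v\in\Omega$ for which
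$$(\lambda_1+u_1,\cdots,\lambda_N+u_N,\;v,\;\lambda_{N'+1},\lambda_{N'+2},\cdots)$$
is a common zero for some $u\in B$. By Remmert's proper mapping theorem, $Z$ is analytic in $\Omega$. It contains $v_0=(\lambda_{N+1},\cdots,\lambda_{N'})$. By the maximality of $E$, the point $v_0$ is not isolated in the intersection of $Z$ with any complex line through it. Therefore $Z=\Omega$, and in particular $0\in Z$.

Let $N'\to\infty$ along a subsequence on which the corresponding points $u\in B$ converge. The limit is a common zero in $\D^N$, contrary to the assumption. This proves Theorem \ref{joint} (2).
$\hfill\square$

\appendix
\section*{Appendix}

Here we prove Lemmas \ref{kernel} and \ref{extend}.

\vskip2mm
\noindent\textbf{Proof of Lemma \ref{kernel}.}
Choose $b<b'<\frac12$, and then $\mu$ with $\max\{\beta,b/(1-b')\}<\mu<2b$. Let $\zeta\in\partial\Sigma$, and put
$$r=1+|\zeta|,\qquad\lambda=\gamma(\zeta),\qquad t=t_0r^{\beta-1}.$$
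Here $t_0>0$ is so small that $2t\leq\min\{\frac18,b'-b\}$ and $(2r)^{2t}\leq2$ for all $r\geq1$. The inequality $v^\beta\leq2tv+(2t)^{-\beta/(1-\beta)}$ $(v\geq0)$ shows that
$$\|H\|_*\leq e^{Cr^\beta}\|H_{-t}\|$$
for every power series $H$. We estimate $\|H_{-t}\|$ for $H=\widehat k_\lambda e^{-\eta X^2}$, allowing $\eta=0$.

Since $p_j\leq(2j)^2$, we have
$$p_j^t\leq2j^{b'-b},\qquad p_j^t\leq2\max\{1,j/r\}^{1/8},\qquad p_j^{2t}-1\leq16t\log(2j)\max\{1,j/r\}^{1/4}.$$
Put $\lambda'_j=p_j^t\lambda_j$ and $w=\sum j^{b-1}p_j^t\lambda'_j$. From (\ref{curve}) we get $|\lambda'_j|\leq\frac12$ and
$$\log\frac{\|k_{\lambda'}\|^2}{\|k_\lambda\|^2}\leq\frac43\sum_j(p_j^{2t}-1)|\lambda_j|^2\leq Ctr\log(2r)\leq Cr^\mu,$$
$$|w-X(\lambda)|\leq\sum_jj^{b-1}(p_j^{2t}-1)|\lambda_j|\leq Ctr^b\log(2r).$$
Together with (\ref{asymp}) and (\ref{edge}), the last estimate gives $|w|\leq Cr^b$ and $|\re(w^2)|\leq Cr^\mu$.

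Under the probability measure $|\widehat k_{\lambda'}|^2dm$ the coordinates $z_j$ are independent, with means $\lambda'_j$. Write $\E$ for its expectation and $U=\sum j^{b-1}p_j^t(z_j-\lambda'_j)$. Then
$$\|H_{-t}\|^2=\frac{\|k_{\lambda'}\|^2}{\|k_\lambda\|^2}\,\E\,e^{-2\eta\re((w+U)^2)}\leq e^{Cr^\mu}\big(\E\,e^{-8\eta\re(wU)}\big)^{1/2}\big(\E\,e^{4\eta|U|^2}\big)^{1/2}.$$
(One computes on $\T^N$ first and lets $N\to\infty$.) Applying to each term of $U$ the better of Hoeffding's bound and the trivial bound, we find for $v\in\C$
$$\log\E\,e^{\re(vU)}\leq C\sum_j\min\{|v|j^{b'-1},|v|^2j^{2b'-2}\}\leq C\min\{|v|^2,|v|^{1/(1-b')}\}.$$
The first bound shows that $U$ is subgaussian, uniformly in $\zeta$. So $\E\,e^{4\eta|U|^2}\leq C$ for a small fixed $\eta>0$. The second gives $\log\E\,e^{-8\eta\re(wU)}\leq Cr^{b/(1-b')}\leq Cr^\mu$. Hence $\|H\|_*\leq e^{Cr^\mu}$.
$\hfill\square$

\vskip2mm
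\noindent\textbf{Proof of Lemma \ref{extend}.}
We first claim that
$$\re(w^d)\geq|w|^2-C\qquad\text{whenever }|f(w)|\leq8.$$
For $|\im w|\leq1$ this holds because $d\geq4$ is even. For $|\im w|>1$ we have $|\cos w|\geq\frac14e^{|\im w|}$, so $|f(w)|\leq8$ forces $\ell(w)\leq-1$. Write $w=re^{i\theta}$ with $|\theta|\leq\pi$, and let $\theta_0=\pi/(2d)$. Then $\ell(w)=r\sin(|\theta|-\theta_0)/\cos\theta_0$. Hence $|\theta|<\theta_0$ and
$$\re(w^d)=r^d\sin(d(\theta_0-|\theta|))\geq r^d\sin(\theta_0-|\theta|)\geq r^{d-1}\cos\theta_0.$$
This proves the claim.

Let $\chi_0$ be a smooth function on $\C$, equal to $1$ on $|y|\leq4$ and supported in $|y|\leq8$. Put $\chi=\chi_0\circ f$ and define
$$\Phi(v,y)=-\frac1\pi\int_\C e^{-w^d}\,\frac{f(w)-f(v)}{w-v}\,\frac{\bar\partial\chi(w)}{f(w)-y}\,dA(w),\qquad|y|<3.$$
On the support of $\bar\partial\chi$ we have $|f(w)-y|\geq1$ and $|e^{-w^d}|\leq Ce^{-|w|^2}$. Moreover $|\bar\partial\chi(w)|\leq Ce^{C|w|}$, and the difference quotient is entire and bounded by $Ce^{C(|v|+|w|)}$. So $\Phi$ is holomorphic and has the required growth.

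If $y=f(v)$ and $|y|<3$, the factors $f(w)-y$ cancel. The Cauchy--Pompeiu formula for the rapidly decreasing function $e^{-w^d}\chi(w)$ then gives $\Phi(v,f(v))=e^{-v^d}\chi(v)=e^{-v^d}$.
$\hfill\square$

\end{document}
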